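\documentclass[aps,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Thermal loops in static and slowly varying background fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study retarded thermal loops near the static limit, in relativistic theories with massive or infrared-regulated propagators. Using a tilted thermal circle, we show that, to all orders in renormalized perturbation theory, the self-energy continues analytically through the Landau cut to the whole strip $|{\rm Re}\,\omega|<|\vec k|$. A similar result holds for $n$-point functions when the momenta of the driving fields lie in an open half-space. The static limit at vanishing momenta is then given exactly, and not only at leading order in the temperature, by the loop at zero energies and momenta. This rule extends to slowly varying fields. A one-loop four-point function shows that the restriction on the momenta cannot be dropped.
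\end{abstract}

\maketitle

\section{Introduction}

The resummed perturbation theory of a hot plasma is built on the hard thermal loops \cite{FT,BP}, which describe external fields with energies and momenta far below the temperature $T$. These amplitudes are not analytic at zero four-momentum. The static limit, in which the energies vanish first, is expected to obey a simple rule: its leading term is the loop evaluated with all external energies and momenta set to zero. This rule was obtained at one loop in \cite{FPT}, and for all one-loop amplitudes and the two-loop self-energy in \cite{BS}, where the energies are put to zero before the thermal sums are done. Brandt, Frenkel and Siqueira \cite{BFS} argued that it holds for retarded $n$-point functions to all orders, assuming that the spectral densities are well behaved at small momenta.

The difficulty is that the static point lies on the Landau cut, at the boundary of the domain of analyticity which follows from causality \cite{BB}. The general relation between retarded and imaginary-time functions \cite{Evans,Ge,SB} does not identify them at zero energy, where the latter may contain anomalous terms. Such terms are commonly taken to be absent at non-zero spatial momenta \cite{SB}. Weldon \cite{Weldon} located branch points of multiloop self-energies, including essential singularities on the light cone. However, we know of no all-order result which controls the retarded functions at the static point, or behind the Landau cut.

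Our aim is to give such a result. Consider any connected graph in $d+1$ dimensions with $n$ bosonic external legs. Its lines may be bosonic or fermionic, with denominators $P_l^2+m_l^2$ and masses $m_l\ge m>0$, and its numerator may be any polynomial in the momenta. This includes counterterms, as well as gauge fields in covariant gauges with an infrared mass. Let $\Gamma(\omega,\vec k)$ be the renormalized retarded amplitude, which gives the response of the $n$-th leg to fields with energies $\omega_j$ and real momenta $\vec k_j$, $j=1,\dots,n-1$. As usual, it is the continuation of the imaginary-time amplitude, from positive integer values of $\omega_j/2\pi iT$, which is holomorphic for $\im\omega_j>0$ and polynomially bounded away from the real axis \cite{BM,Evans}. Let $A(\vec k)$ be the imaginary-time amplitude at zero energies.

Suppose that, for some unit vector $\hat u$,
\begin{equation}\label{half}
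\kappa_j\equiv\hat u\cdot\vec k_j>0,\qquad j=1,\dots,n-1 .
\end{equation}
This is true for every self-energy with $\vec k\neq0$, and whenever the $\vec k_j$ are linearly independent. We will prove three statements.

(i) $\Gamma$ continues holomorphically from the upper half-planes to the product of infinite vertical strips
\begin{equation}\label{strip}
|\re\omega_j|<\kappa_j ,\qquad j=1,\dots,n-1 .
\end{equation}
This domain is independent of the number of loops, the masses and the temperature. For the self-energy its width is optimal.

(ii) The static value is the imaginary-time amplitude, which is analytic at $\vec k=0$:
\begin{equation}\label{static}
\Gamma(0,\vec k)=A(\vec k),\qquad \lim_{\vec k\to0}\Gamma(0,\vec k)=A(0).
\end{equation}

(iii) Put $\kappa=\min\kappa_j$, $|\vec k|=\max|\vec k_j|$ and $|\omega|=\max|\omega_j|$. There are positive constants $C$, $c_0$ and $q$, depending on the graph, the masses and $T$, such that for $|\vec k|\le m$ and $|\omega|\le c_0\kappa$
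\begin{equation}\label{quasi}
|\Gamma(\omega,\vec k)-A(0)|\le C\left(|\vec k|+\frac{|\omega|}{\kappa^{q+1}}\right).
\end{equation}

No high-temperature approximation or assumption on spectral densities is made. If the masses are thermal, $m_l\propto T$, dimensional analysis turns $\vec k\to0$ into $T\to\infty$ at fixed $\vec k$. Then (ii) gives the rule for the leading term, together with a convergent expansion of the corrections in powers of $\vec k/T$, with coefficients containing logarithms of the renormalization scale. The first equality in \eqref{static} also holds in the window $m\ll|\vec k|\ll T$. Statement (iii) extends the rule to non-static fields with $|\omega|\ll\kappa^{q+1}$. Finally, we will show that without \eqref{half} the static limit may fail to exist, even at order $T^2$. Thus the unrestricted $n$-point statement of \cite{BFS} does not hold.

The proof rests on a rotation of the thermal circle. A tilted circle is the shifted boundary condition of Giusti and Meyer \cite{GM}, and boosts were used to relate spacelike and Euclidean thermal correlators by Caron-Huot \cite{CH}. The enlargement of a domain of analyticity by complex Lorentz transformations goes back to Hall and Wightman \cite{HW}. We apply it with the inverse temperature treated as one more vector.

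We begin with a one-loop example. We then treat the self-energy to all orders, and afterwards the higher-point functions. The ultraviolet estimates are collected in the Appendix.

\section{Thermal self-energy at one loop}

Take $d=3$ and consider the bubble with two scalar lines of mass $m$, omitting the coupling and symmetry factors. Write $k=|\vec k|$ and $N(E)=1/({\rm e}^{E/T}-1)$. On the Landau cut $|\omega|<k$, the standard phase-space integral gives
\begin{equation}\label{imsig}
\im\Sigma=\frac1{8\pi k}\int_{E_-}^{E_+}dE\,N(E)
=\frac{T}{8\pi k}\log\frac{1-{\rm e}^{-E_+/T}}{1-{\rm e}^{-E_-/T}},
\qquad
E_\pm=\frac k2\sqrt{1+\frac{4m^2}{k^2-\omega^2}}\pm\frac\omega2 ,
\end{equation}
while $\im\Sigma=0$ for $k<|\omega|<\sqrt{k^2+4m^2}$. The cut contributes to the static dispersion integral the amount
\begin{equation}
\frac1\pi\int_{-k}^k\frac{d\omega}{\omega}\,\im\Sigma\;\longrightarrow\;
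\frac1{8\pi^2}\int_{-1}^1dv\,N\!\left(\frac{m}{\sqrt{1-v^2}}\right)\neq0
\qquad(k\to0),
\end{equation}
although the cut itself shrinks to a point. The limit $\vec k\to0$ therefore cannot be taken under the spectral integral, as is done in \cite{BFS}, and another method is needed.

Equation \eqref{imsig} also illustrates (i). For $|\re\omega|<k$ we have $\re(k^2-\omega^2)>0$, so the square root has real part greater than one and $\re E_\pm>0$. Hence \eqref{imsig} is holomorphic in the whole strip. On the other hand, it is positive for $0<\omega<k$ and vanishes just above $k$. So $\Sigma$ is singular at $\omega=\pm k$, and the strip cannot be widened.

To see the origin of this behavior, let the Euclidean fields be periodic under $x\to x+B$, where $B$ is any real vector with $B_0>0$. The usual choice is $B=(1/T,\vec0)$. The external momentum $K=(K_0,\vec k)$ must obey $K\cdot B\in2\pi\mathbb Z$. Using ${\rm e}^{iK\cdot B}=1$, the thermal part of the bubble becomes
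\begin{equation}\label{bubble}
\int\frac{d^3p}{(2\pi)^3E}\;\frac1{{\rm e}^{B_0E-i\vec B\cdot\vec p}-1}
\sum_\pm\frac1{K^2\pm2(iEK_0+\vec p\cdot\vec k)},
\qquad E=\sqrt{\vec p^{\,2}+m^2}.
\end{equation}
A static momentum is one with $K\cdot B=0$. Let us rotate $K$ and $B$ together through an angle $0<\theta<\pi/2$, in the plane of $\vec k$ and the time axis. Then $K$ acquires the Euclidean energy $k\sin\theta$, so that the denominators in \eqref{bubble} no longer vanish, while the distribution function remains regular. The rotation has moved the static point off the cut.

We note that some infrared mass is necessary at higher orders. In the massless $\lambda\phi^3_6$ model, the one-loop static self-energy $\Sigma^{(1)}(0,\vec p)$ tends to a multiple of $T^2$ at small $\vec p$. When it is inserted into a bubble, the zero mode of the outer loop gives $T\int d^5p\,\Sigma^{(1)}(0,\vec p)/[p^4(\vec p+\vec k)^2]\propto T^3/k$, which has no limit as $k\to0$.

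\section{The self-energy to all orders}

Most of the construction is the same for any number of legs, so we keep $n$ arbitrary. It suffices to consider numerators which are products of components of the line momenta, with all components taken together. We use analytic regularization, so that each line carries a factor
\begin{equation}
\Delta_l(P)=P^{\mu_1}\cdots P^{\mu_{r_l}}\,(P^2+m_l^2)^{-\nu_l}.
\end{equation}
Let ${\cal A}(K,B)$ be the resulting Euclidean amplitude for the period $B$, with $K_j\cdot B\in2\pi\mathbb Z$. It converges absolutely for large $\re\nu_l$, and it is a tensor:
\begin{equation}\label{covE}
{\cal A}(RK,RB)=R\,{\cal A}(K,B),\qquad R\in SO(d+1).
\end{equation}
The renormalized amplitude is Speer's finite part at $\nu_l=1$ \cite{Speer}, which is a fixed linear combination of contour integrals in the $\nu_l$ avoiding the poles. Other schemes differ by finite counterterms, whose graphs belong to the same class. Our identities will be linear, and our bounds will be uniform on compact sets of $\nu_l$ away from the poles. They therefore hold for the renormalized amplitudes, and we suppress the $\nu_l$ from the notation.

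We first extend ${\cal A}$ to complex $K_j$ and $B$. Define the tube
\begin{equation}
{\cal T}=\{X\in\mathbb C^{d+1}:\ \re X_0>|\im\vec X|\}.
\end{equation}
We will construct a function $F(K,B)$ with the following properties. It equals ${\cal A}$ at the real points with $K_{j0}>0$ and $K_j\cdot B\in2\pi\mathbb Z$. For $B$ in any relatively compact open subset of ${\cal T}$, and all sufficiently small $\delta>0$, it is holomorphic in $K$ and $B$ in the region
\begin{equation}\label{dom}
\re K_{j0}>\delta,\qquad|\im\vec k_j|<c\,\delta ,
\end{equation}
where it obeys
\begin{equation}\label{bound}
|F(K,B)|\le C\,\delta^{-q}(1+|K|)^q .
\end{equation}
Here $c$, $C$ and $q$ do not depend on $\delta$. In particular, $\Gamma$ is the value of $F$ at $K_j=(-i\omega_j,\vec k_j)$ and $B=(1/T,\vec0)$.

To construct $F$, put the vertex of the $n$-th leg at the origin and order the vertices in time, $0=t_0<t_1<\dots<t_{V-1}<t_V\equiv B_0$. We call the interval of length $\tau_i=t_i-t_{i-1}$ the $i$-th slice. Each propagator is a sum over images. For a line running from vertex $v$ to vertex $v'$, the image with winding number $w_l$ spans the time
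\begin{equation}
t_{v'}-t_v+w_lB_0=\sum_{i=1}^Vc_{il}\tau_i,\qquad c_{il}=w_l+[i\le v']-[i\le v],
\end{equation}
where a bracket equals one if its condition holds and zero otherwise. For fixed $l$ the integers $c_{il}$ differ by at most one, so they have a common sign $s_l$. In terms of time and spatial momentum, this image is
\begin{equation}\label{line}
(\pm1)^{w_l}\,{\rm e}^{iw_l\vec B\cdot\vec p_l}\int_{C_l}\frac{dE_l}{2\pi i}\,
\Delta_l(is_lE_l,\vec p_l)\,{\rm e}^{-E_l\sum_i|c_{il}|\tau_i},
\end{equation}
with the lower sign for fermions. The contour $C_l$ runs clockwise, at distance $c\delta$, around the half-line $(\vec p_l^{\,2}+m_l^2)^{1/2}+[0,\infty)$.

Let $Q_i$ be the sum of those $K_j$ which enter at vertices $v\ge i$, and define
\begin{equation}
{\cal E}_i=\sum_l|c_{il}|E_l,\qquad\vec\Pi_i=\sum_lc_{il}\vec p_l .
\end{equation}
The external legs supply the factor $\exp(i\sum_iQ_{i0}\tau_i)$. Momentum conservation at the vertices gives $\sum_lw_l\vec p_l=\vec\Pi_i+\vec Q_i$ for every $i$. The time integrals are done with the resolvent formula familiar from \cite{BD},
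\begin{equation}
\int_0^\infty d^V\tau\;\delta\Big(B_0-\sum_i\tau_i\Big)\,{\rm e}^{-\sum_i\tau_i({\cal E}_i-iQ_{i0})}
=\oint\frac{d\zeta}{2\pi i}\,\frac{{\rm e}^{-B_0\zeta}}{\prod_i({\cal E}_i-iQ_{i0}-\zeta)},
\end{equation}
where the contour encloses all the poles clockwise.

We now group the slices into classes $a$, according to the set of legs which enter $Q_i$. Within a class, $Q_i=Q_a$ and $\vec\Pi_i=\vec\Pi_a$. For the poles of class $a$ we put $\zeta=z-iQ_{a0}$. This produces a factor ${\rm e}^{iB\cdot Q_a}=1$, which we drop before continuing. The result defines $F$:
\begin{equation}\label{rep}
F=\sum_{{\rm orderings},\,w,\,a}\pm\int[d\vec p\,]\prod_l\int_{C_l}\frac{dE_l}{2\pi i}\,\Delta_l(is_lE_l,\vec p_l)
\oint_{\gamma_a}\frac{dz}{2\pi i}\,
\frac{{\rm e}^{-B_0z+i\vec B\cdot\vec\Pi_a}}{\prod_i({\cal E}_i-z_i)},
\qquad z_i=z+i(Q_{i0}-Q_{a0}).
\end{equation}
Here $[d\vec p\,]$ is the measure of the spatial loop momenta. For $\gamma_a$ we take the clockwise boundary of the union of the discs of radius $c\delta$ centered at the ${\cal E}_i$ with $i\in a$. Its length is at most $2\pi Vc\delta$. This choice keeps together the poles which may coincide, so that self-energy insertions cause no singularity.

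Let us estimate \eqref{rep} in the region \eqref{dom}. We route the external momenta along a fixed tree and keep the loop momenta real. Then $E_l$ and $\vec p_l$ lie within a distance of order $c\delta$ of real values obeying $E_l\ge(\vec p_l^{\,2}+m^2)^{1/2}$. Since $|c_{il}|$ and $|c_{i'l}|$ differ by at most one, $\im({\cal E}_i-{\cal E}_{i'})$ is of order $c\delta$, uniformly in the winding numbers. For $i\notin a$, the difference $Q_i-Q_a$ is, up to a sign, a non-empty sum of the $K_j$. Hence $|\re(Q_{i0}-Q_{a0})|>\delta$. If $c$ is small enough, the poles of the other classes thus lie outside $\gamma_a$, and on $\gamma_a$
\begin{equation}\label{est1}
|{\cal E}_i-z_i|\ge c\delta\qquad\mbox{for all }i .
\end{equation}

Next, each $z\in\gamma_a$ is within $c\delta$ of some ${\cal E}_i$ with $i\in a$. Because $B\in{\cal T}$, there is a $b>0$ such that, for small $\delta$,
\begin{equation}
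\re(B_0{\cal E}_i-i\vec B\cdot\vec\Pi_i)=\sum_l|c_{il}|\,\re(B_0E_l-is_l\vec B\cdot\vec p_l)\ge b\sum_l|c_{il}||E_l| .
\end{equation}
Using $|c_{il}|\ge|w_l|-1$ and $|E_l|\ge m/2$, we get, with $|w|=\sum_l|w_l|$ and some $b'>0$,
\begin{equation}\label{est2}
\big|{\rm e}^{-B_0z+i\vec B\cdot\vec\Pi_a}\big|\le C\,{\rm e}^{-b'(|z|+|w|)} .
\end{equation}

Finally, for $\re\nu_l>0$ we have $|\Delta_l|\le C\delta^{-\re\nu_l}|E_l|^{r_l-\re\nu_l}$ on $C_l$. So for large $\re\nu_l$ the sums and integrals in \eqref{rep} converge absolutely and locally uniformly. This proves the stated properties of $F$, which is independent of $\delta$ by contour deformation. In the Appendix we show that these properties survive the meromorphic continuation in the $\nu_l$.

The same reasoning applies when $K_{j0}=0$ and $\vec B=0$, if all slices are treated as a single class. It shows that $A(\vec k)$ is holomorphic for sufficiently small $|\im\vec k_j|$, and in particular at $\vec k=0$.

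We next show that $F$ is covariant, although \eqref{rep} singles out a time axis. For a one-parameter group $R_\theta$ of real rotations, consider
\begin{equation}
JF=\frac{d}{d\theta}\,R_\theta^{-1}F(R_\theta K,R_\theta B)\Big|_{\theta=0}.
\end{equation}
Small rotations preserve the conditions $K_{j0}>0$ and $K_j\cdot B\in2\pi\mathbb Z$. By \eqref{covE}, $JF$ vanishes at all real points which satisfy them. Now fix real $B$ and $\vec k_j$. By \eqref{bound} and Cauchy's inequalities, $JF$ is holomorphic and polynomially bounded for $\re K_{j0}\ge2\delta$. It vanishes when each $K_{j0}$ runs over an arithmetic progression. Carlson's theorem states that a polynomially bounded holomorphic function in a right half-plane, which vanishes on such a real progression, is zero. Applying it to one variable at a time, we find that $JF=0$ on an open set of real points. It then vanishes on the connected domain ${\cal D}$ formed by the union of the regions \eqref{dom}. Consequently,
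\begin{equation}\label{cov}
F(RK,RB)=R\,F(K,B)
\end{equation}
for any complex rotation $R$ joined to the identity by a path along which $(RK,RB)$ stays in ${\cal D}$.

This allows us to enlarge ${\cal D}$. Rotations through imaginary angles, in planes containing the time axis, preserve ${\cal T}$. They act as real Lorentz boosts on the vectors
\begin{equation}
y_j=(\re K_{j0},\,\im\vec k_j).
\end{equation}
When $\sum_jy_j$ lies in the forward cone, let $\Lambda$ be the pure boost to its rest frame. On the open set where $(\Lambda K,\Lambda B)\in{\cal D}$, we define
\begin{equation}\label{ext}
F(K,B)=\Lambda^{-1}F(\Lambda K,\Lambda B).
\end{equation}
By \eqref{cov}, $\Lambda$ may be held fixed in a neighborhood of any given point. Hence \eqref{ext} is holomorphic, and it agrees with the original function near $\im\vec k_j=0$. Its domain contains all points where the $y_j$ are parallel vectors in the forward cone. For the self-energy there is only one $y_j$, so $F$ is holomorphic for all $K\in{\cal T}$.

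We can now complete the argument for the self-energy. We keep the label $j$ for later use. Let $K_j=(-i\omega_j,\vec k_j)$ with real $\vec k_j$, let $B=(1/T,\vec0)$, and consider the rotation
\begin{equation}
R_\theta:\quad(K_0,\,k_u)\to(K_0\cos\theta+k_u\sin\theta,\ k_u\cos\theta-K_0\sin\theta),\qquad k_u=\hat u\cdot\vec k ,
\end{equation}
with $0\le\theta<\pi/2$. The vector $R_\theta B$ is real and has a positive time component. The function
\begin{equation}\label{Gtheta}
\Gamma_\theta(\omega)=R_\theta^{-1}F(R_\theta K,R_\theta B)
\end{equation}
is therefore holomorphic where $R_\theta K_j\in{\cal T}$, that is, in the convex domain
\begin{equation}\label{W}
W_\theta:\qquad|\re\omega_j|\sin\theta<\kappa_j\sin\theta+\im\omega_j\cos\theta .
\end{equation}
Suppose that the $\omega_j$ are on the positive imaginary axis. Since $\kappa_j>0$, all the momenta then remain real, with positive energies, as the angle grows from $0$ to $\theta$. Equation \eqref{cov} gives $\Gamma_\theta=\Gamma_0=\Gamma$ at these points. They form a set of uniqueness in each convex intersection $W_\theta\cap W_{\theta'}$. Thus the $\Gamma_\theta$ are restrictions of a single holomorphic function, which continues $\Gamma$. Every point of \eqref{strip} lies in $W_\theta$ for $\theta$ close enough to $\pi/2$, and this proves (i).

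Now put $\omega_j=0$ and take $\theta>0$. The momenta $R_\theta K_j$ are real, have the positive energies $\kappa_j\sin\theta$, and obey $R_\theta K_j\cdot R_\theta B=0$. This is one of the points where $F$ equals the Euclidean amplitude. Using \eqref{covE}, we obtain
\begin{equation}
\Gamma(0,\vec k)=R_\theta^{-1}{\cal A}(R_\theta K,R_\theta B)={\cal A}(K,B)=A(\vec k).
\end{equation}
Together with the analyticity of $A$, this proves (ii).

To prove (iii), take $\theta=\pi/4$, and let $\delta$ be a small fixed multiple of $\kappa$. If $c_0$ is small enough and $|\omega|\le2c_0\kappa$, the rotated momenta satisfy \eqref{dom}. Then \eqref{bound} gives $|\Gamma|\le C\kappa^{-q}$, and Cauchy's inequality yields
\begin{equation}
|\Gamma(\omega,\vec k)-A(\vec k)|\le C\,|\omega|\,\kappa^{-q-1}\qquad\mbox{for }|\omega|\le c_0\kappa .
\end{equation}
Adding the bound $|A(\vec k)-A(0)|\le C|\vec k|$, we arrive at \eqref{quasi}.

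For the self-energy we may take $\hat u$ along $\vec k$. It follows that, at every order, the expansion about the static limit in powers of $\omega/|\vec k|$ converges for $|\omega|<|\vec k|$. By Sec.~II, this radius cannot be improved.

\section{Generalization to $n$-point functions}

The only step which used $n=2$ was the analyticity of $F$ for all $K_j\in{\cal T}$. To establish it in general, fix $B$. The domain of \eqref{ext} is then a tube, since it restricts only the vectors $y_j$. Let $Y$ be the connected component of its open base which contains the configurations
\begin{equation}\label{par}
(y_1,\dots,y_{n-1})=(\lambda_1y,\dots,\lambda_{n-1}y),\qquad\lambda_j>0,
\end{equation}
with $y$ in the forward cone. Bochner's theorem states that a function holomorphic in a tube over a connected open set extends holomorphically to the tube over its convex hull \cite{Hor}.

The closure of the cone \eqref{par} contains the configurations in which one $y_j$ is an arbitrary forward vector and the others vanish. Sums of these give all configurations of forward vectors. Since an open convex set contains the interior of its closure, all of them belong to the convex hull of $Y$. Hence $F$ is holomorphic for all $K_j\in{\cal T}$. The argument which begins at \eqref{Gtheta} now applies without change, and proves (i)--(iii) for every $n$.

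Suppose next that \eqref{half} fails, but that no partial sum of the $\vec k_j$ vanishes. Choose $\hat u$ so that no partial sum of the $\kappa_j$ vanishes. The construction of $F$ used only that the partial sums of the $\re K_{j0}$ stay away from zero. It therefore works in the convex cone of energies whose partial sums have the same signs as those of the $\kappa_j$. Carlson's theorem applies along $n-1$ independent lattice directions in this cone, and $R_\theta$ keeps the energies inside it. So $A(\vec k)$ is the static limit of the generalized retarded function \cite{BB} attached to this cone. The ordinary retarded function, however, may behave differently, as we now show.

Take $d=3$ and a box with four bosonic lines of mass $m$. The lines carry the momenta $P+(\Omega_a,\vec r_a)$, where $(\Omega_a,\vec r_a)=K_1+\dots+K_a$ and $a=0,\dots,3$. We choose the numerator $\prod_a(P_0+\Omega_a)^\sigma$, with $\sigma=0$ for scalar couplings, or $\sigma=1$, which gives the dimension of a four-gluon loop. Let $\omega_j=i\epsilon_j$ with $\epsilon_j>0$, and
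\begin{equation}\label{square}
\vec k_1=k(1,1,0),\qquad\vec k_2=k(0,-1,0),\qquad\vec k_3=k(-1,1,0).
\end{equation}
No partial sum of these momenta vanishes, but $\vec k_1+2\vec k_2+\vec k_3=0$. The points $\vec r_a$ are the corners of a square.

The vacuum part is analytic at zero energies and plays no role. Write $E_a^2=(\vec p+\vec r_a)^2+m^2$, $\Omega_{ba}=\Omega_b-\Omega_a$ and $\vec r_{ba}=\vec r_b-\vec r_a$. If the sum over $P_0\in2\pi T\mathbb Z$ is done for arbitrary distinct real $\Omega_a$, partial fractions give the thermal part
\begin{equation}
S=\sum_a\int\frac{d^3p}{(2\pi)^3E_a}\,\re\big[N(E_a+i\Omega_a)\rho_a\big],\qquad
\rho_a=\frac{\prod_b(iE_a+\Omega_{ba})^\sigma}{\prod_{b\ne a}\big[E_b^2+(iE_a+\Omega_{ba})^2\big]} .
\end{equation}
This is the sum minus the integral over $P_0$ of a function which is smooth in the $\Omega_a$, and its integrand decreases exponentially with $|\vec p\,|$. Thus $S$ tends to the thermal part of $A$ as $\epsilon_j\to0$.

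The thermal part $\Gamma_T$ of the retarded function is obtained by replacing $N(E_a+i\Omega_a)$ with $N(E_a)$. Indeed, this changes nothing at the Matsubara energies, and the result, written as the half-sum of the terms with $\pm i$, has the required analyticity and growth for $\re\epsilon_j>0$. Therefore
\begin{equation}\label{diff}
\Gamma_T-S=\sum_a\int\frac{d^3p}{(2\pi)^3E_a}\,\re\big\{[N(E_a)-N(E_a+i\Omega_a)]\rho_a\big\}.
\end{equation}

Let the $\epsilon_j$ tend to zero with fixed ratios and common scale $\epsilon$. The square bracket in \eqref{diff} is bounded by $C\epsilon\,{\rm e}^{-E_a/T}$. Each denominator of $\rho_a$ has modulus at least $C^{-1}(|E_b^2-E_a^2|+\epsilon)$. Write $\vec p=(\vec x,p_3)-k(1,1,0)/2$, where $\vec x$ lies in the plane of the square. Then $E_b^2-E_a^2=2\vec x\cdot\vec r_{ba}$, and at $\vec x=0$ all the energies equal $E=(p_3^2+m^2+k^2/2)^{1/2}$.

After the rescaling $\vec x\to\epsilon\vec x$, the integrand is dominated by
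\begin{equation}
C\,{\rm e}^{-|p_3|/2T}\prod_{b\ne a}\big(1+|\vec x\cdot\vec r_{ba}|\big)^{-1}.
\end{equation}
This is integrable, because no two of the three vectors $\vec r_{ba}$ are parallel. By dominated convergence,
\begin{equation}\label{lim}
\lim_{\epsilon\to0}\Gamma-A=\frac18\int\frac{dp_3}{(2\pi)^3}\,E^{4\sigma-2}N'(E)\sum_a\re(-i\Omega_aI_a),\qquad
I_a=\int d^2\xi\prod_{b\ne a}\frac1{\vec\xi\cdot\vec r_{ba}+i\Omega_{ba}} ,
\end{equation}
where the products $\Omega_aI_a$ depend only on the ratios of the $\epsilon_j$.

To evaluate $I_a$, we use $\vec r_0+\vec r_1=\vec r_2+\vec r_3$ and define
\begin{equation}
\eta=\Omega_2+\Omega_3-\Omega_0-\Omega_1=\epsilon_1+2\epsilon_2+\epsilon_3 .
\end{equation}
Take as variables the two denominators $X$ and $X'$ which correspond to the sides of the square meeting at $\vec r_a$. The Jacobian is $1/k^2$. The third denominator is $X+X'-i\eta$ for $a=0,1$, and $X+X'+i\eta$ for $a=2,3$. For $a=0$ and $a=3$, both poles in $X$ lie on the same side of the contour, so that $I_0=I_3=0$. For $a=1$, each contour separates the two poles, and
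\begin{equation}
I_1=\frac1{k^2}\int\frac{dX\,dX'}{XX'(X+X'-i\eta)}
=-\frac{2\pi i}{k^2}\int\frac{dX'}{X'(X'-i\eta)}=-\frac{4\pi^2i}{k^2\eta}.
\end{equation}
The case $a=2$ is the mirror image of this one and gives $I_2=-I_1$. Substituting in \eqref{lim}, we find
\begin{equation}\label{anom}
\lim_{\epsilon\to0}\Gamma=A+\frac{\epsilon_2}{\epsilon_1+2\epsilon_2+\epsilon_3}\;\frac1{8k^2}
\int_{-\infty}^\infty\frac{dp_3}{2\pi}\,E^{4\sigma-2}N'(E).
\end{equation}

The extra term does not vanish, since $N'<0$. It depends on how the energies go to zero, and it diverges as $k\to0$. For $\sigma=1$ and $m,k\ll T$ it reduces to
\begin{equation}
-\frac{\pi T^2}{24k^2}\,\frac{\epsilon_2}{\epsilon_1+2\epsilon_2+\epsilon_3},
\end{equation}
which has the order of a hard thermal loop. The cancellation of spatial phases in $\vec k_1+2\vec k_2+\vec k_3=0$ is of the kind which produces plasma echoes \cite{GOM}.

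This term is not cancelled by the other two inequivalent orderings of the legs. In each of them three of the $\vec r_a$ are collinear, so the three affine functions $E_b^2-E_a^2$ have no common zero. At most two denominators can then be small at once, on lines which cross transversally, and \eqref{diff} is of order $\epsilon\log^2\epsilon$.

To summarize, when the driving momenta lie in an open half-space, every retarded graph is analytic in the strips \eqref{strip}, and its static limit at vanishing momenta is the graph evaluated at zero energies and momenta. For other momenta this rule can fail already at one loop. These results hold order by order and for non-zero masses. The constants in \eqref{quasi} are not claimed to be uniform as $m\to0$, and we have not optimized $q$. Any singularity of the full amplitude inside the strips, such as a diffusion pole, can only arise by summing infinitely many graphs.

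\appendix

\section{Continuation in the exponents}

We show here that \eqref{rep} continues meromorphically in the $\nu_l$, keeping its holomorphy in $K$ and $B$ and the bound \eqref{bound}. We fix a bounded polydisc of exponents which contains both $\nu_l=1$ and a region of absolute convergence. Starting in that region, we insert for each slice the identity
\begin{equation}\label{pf}
\frac1{{\cal E}_i-z_i}=\sum_{r=0}^{M-1}\frac{(z_i+m)^r}{({\cal E}_i+m)^{r+1}}
+\frac{(z_i+m)^M}{({\cal E}_i+m)^M({\cal E}_i-z_i)},
\end{equation}
where the integer $M$ will be chosen below.

Consider one term of the expansion, and let ${\cal S}$ be the set of slices for which the remainder is taken. We call a line damped if $c_{il}\ne0$ for some $i\in{\cal S}$. Let $H$ be the subgraph formed by all the vertices and the undamped lines. Only the poles with $i\in{\cal S}\cap a$ remain inside $\gamma_a$. The term vanishes if there are none, and otherwise we build $\gamma_a$ from these poles alone. Then $\gamma_a$, $\vec\Pi_a$ and the remaining $z$-dependent denominators involve only damped lines. The estimates \eqref{est1}, for $i\in{\cal S}$, and \eqref{est2} are unchanged. Moreover,
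\begin{equation}\label{damp}
\prod_{i\in{\cal S}}|{\cal E}_i+m|^{-M}\le C\,Z^{-M},\qquad Z=1+\sum_{l\ {\rm damped}}|E_l| .
\end{equation}

For $i\notin{\cal S}$ we write $({\cal E}_i+m)^{-r-1}$ as a Laplace integral. We can then undo the $E_l$ integrals for the lines of $H$, and integrate over the loop momenta of $H$. This isolates the factor
\begin{equation}\label{h}
h=\int_0^\infty\prod_{i\notin{\cal S}}d\tau_i\,\frac{\tau_i^{n_i}}{n_i!}\,{\rm e}^{-u_i\tau_i}
\int[d\vec p\,]_H\prod_{l\in H}\int\frac{dP_{l0}}{2\pi}\,{\rm e}^{iP_{l0}T_l}\Delta_l(P_l).
\end{equation}
Here $0\le n_i<M$, $T_l=\sum_{i\notin{\cal S}}c_{il}\tau_i$, and $u_i=m+\sum_{l\,{\rm damped}}|c_{il}|E_l$, so that $\re u_i\ge m$. The factor $h$ also depends on the spatial momenta $\vec q$ which enter the vertices of $H$. Since $|c_{il}|\le1$ for $l\in H$, only finitely many functions $h(\vec q,u)$ occur.

We next use
\begin{equation}
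(P^2+m_l^2)^{-\nu_l}=\frac2{\Gamma(\nu_l)}\int_0^\infty d\alpha_l\,\alpha_l^{2\nu_l-1}{\rm e}^{-\alpha_l^2(P^2+m_l^2)},
\end{equation}
where $\Gamma(\nu_l)$ is Euler's function, and do the Gaussian integrals. The integrand of $h$ becomes the product of $U^{-d/2}\prod_l\alpha_l^{2\nu_l}\prod_i\tau_i^{n_i}$, a polynomial in $\tau_i$, $\vec q$, $\alpha_l^{\pm1}$ and $U^{-1}$ which does not depend on $M$, and
\begin{equation}\label{expo}
\exp\Big[-\sum_l\frac{T_l^2}{4\alpha_l^2}-\Phi(\alpha,\vec q\,)-\sum_lm_l^2\alpha_l^2-\sum_iu_i\tau_i\Big].
\end{equation}
Here $U$ and $U\Phi$ are the Symanzik polynomials of $H$ in the variables $\alpha_l^2$. For real $\vec q$, the quadratic form $\Phi$ is the minimum of $\sum_l\alpha_l^2\vec p_l^{\,2}$ over the loop momenta. Hence, for small $\delta$,
\begin{equation}\label{rephi}
\re\Phi\ge-\Phi(\alpha,\im\vec q\,)\ge-\frac{m^2}2\sum_l\alpha_l^2 .
\end{equation}

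We divide the integral into Hepp sectors \cite{Hepp,Speer}, by ordering all the $\tau_i$ and $\alpha_l$ together as $\chi_1\le\dots\le\chi_L$. We put $\chi_p=x_px_{p+1}\cdots x_L$, with $0\le x_p\le1$ for $p<L$ and $x_L\ge0$. As usual, the monomial of $U$ which corresponds to the minimal spanning forest divides all the others, and hence also those of $U\Phi$. Thus $U$ is a monomial times a polynomial which is at least one, and $\Phi$ is smooth on the closed sector.

If $T_l$ is not identically zero, $|T_l|/\alpha_l$ is a polynomial which is at least one, multiplied or divided by a monomial. Since ${\rm e}^{-1/4s^2}$ is smooth at $s=0$, the first term in \eqref{expo} gives a smooth factor in both cases. So $h$ is a finite sum of integrals
\begin{equation}\label{sector}
\int d^Lx\,\prod_px_p^{\lambda_p-1}f(x;\vec q,u),\qquad
\lambda_p=2\sum_{l:\ \alpha_l\le\chi_p}\nu_l+\mbox{integer},
\end{equation}
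up to entire factors in the $\nu_l$. The function $f$ is smooth and independent of the $\nu_l$. We include the powers $\tau_i^{n_i}$ in $f$, so that the $\lambda_p$ do not depend on $M$. If the sum in $\lambda_p$ is empty, then $\lambda_p=p>0$.

By \eqref{rephi} and $\re u_i\ge m$, all derivatives of $f$ decrease exponentially in $x_L$. Each derivative brings down at most two powers of $\vec q$ or one power of $u$. Integration by parts in \eqref{sector} therefore continues $h$ meromorphically. Its poles lie on hyperplanes where twice a sum of the $\nu_l$ is an integer. The number of integrations by parts needed in the polydisc does not depend on $M$. Away from the poles, we thus have
\begin{equation}\label{hb}
|h|\le C\big[(1+|w|)Z+|K|\big]^{s},
\end{equation}
with $s$ independent of $M$.

On the contours $C_l$, the damped propagators are entire in the $\nu_l$. They are bounded by fixed powers of $Z$ and $1/\delta$. Combining this with \eqref{est1}, \eqref{est2}, \eqref{damp} and \eqref{hb}, the remaining integrand is bounded by
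\begin{equation}
C\,\delta^{-q}(1+|K|)^q\,{\rm e}^{-b'(|z|+|w|)/2}\,Z^{\,s'-M},
\end{equation}
where $s'$ does not depend on $M$. The powers of $z_i+m$ in \eqref{pf} have been absorbed into the exponential and the powers of $1+|K|$. The remaining loop momenta are linear combinations of the external momenta and those of the damped lines, so they are bounded by $C(Z+|K|)$. For $M$ large enough, all the remaining sums and integrals converge, locally uniformly in $K$, $B$ and $\nu_l$ away from the poles. This gives the required continuation and the bound \eqref{bound}. The same proof, with a single class of slices, applies to $A(\vec k)$.

\end{document}
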